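\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Small eigenvalues of Hankel matrices in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal H_N=(s_{\alpha+\beta})$, $|\alpha|,|\beta|\le N$, be the
Hankel matrix of a positive continuous weight on a convex body in
$\R^d$ with positively curved $C^2$ boundary. For bodies symmetric
about the origin we prove that the $n$'th smallest eigenvalue of
$\mathcal H_N$ is asymptotic to $A_nN^{1/2}B^N$, and we find all the
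constants. Thus the law of Szeg\H{o} and Widom--Wilf holds in every
dimension. The proof rests on Szeg\H{o} asymptotics for the kernel
polynomial, which we also obtain at every real point outside the body,
without assuming symmetry. The unit balls of $\ell^p$ serve as an
example.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a compact convex set with interior points,
and let $d\mu=w(x)\,dx$ be a positive measure on $\Omega$. Its moments
$s_\alpha=\int x^\alpha\,d\mu(x)$, $\alpha\in\mathbb N_0^d$, form the
positive definite Hankel matrices
$$
\mathcal H_N=(s_{\alpha+\beta})_{|\alpha|,|\beta|\le N},\quad N=0,1,\ldots,
$$
with eigenvalues $\la_N=\la_{N,0}\le\la_{N,1}\le\ldots$. We ask how
$\la_{N,n}$ behaves when $n$ is fixed and $N\to\infty$.

For $d=1$ the question goes back to Szeg\H{o} \cite{Sz}. He and later
Widom and Wilf \cite{WW} obtained formulas of the type
\begin{equation}\label{eq:ww}
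\la_N\sim AN^{1/2}B^N,
\end{equation}
where $\sim$ means that the quotient tends to 1. Exponential weights
on unbounded intervals were treated by Chen and Lawrence \cite{ChLa}
and by Chen and Lubinsky \cite{ChLu}. Berg, Chen and Ismail \cite{BCI}
characterized determinacy by $\la_N\to0$. Berg and Szwarc \cite{BS}
showed that compact support forces exponential decay, while
determinacy alone gives no information about the rate.

The link between $\la_N$ and orthogonal polynomials is the same in all
dimensions. Let $\Pi_N$ be the space of complex polynomials of degree
$\le N$ with the norm $\|\cdot\|$ of $L^2(\mu)$, let $(P_\alpha)$ be
an orthonormal basis, and put
$$
K_N(z,z')=\sum_{|\alpha|\le N}P_\alpha(z)\overline{P_\alpha(z')},\quad z,z'\in\C^d.
$$
Give the torus $\T^d$ its normalized Haar measure and let
$J_N:\Pi_N\to L^2(\T^d)$ be the restriction map. The monomials are
orthonormal on $\T^d$, so $J_N^*J_N$ has the eigenvalues
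$1/\la_{N,n}$. These are therefore the non-zero eigenvalues of
$J_NJ_N^*$, the integral operator on $\T^d$ with kernel $K_N$,
cf.\ \cite[Theorem 1.1]{BS}. What is needed is thus the behaviour of
$K_N$ outside the support.

For $d=1$ this is supplied by Szeg\H{o}'s theory. For $d\ge2$ there
are explicit kernels for the classical weights on the cube, the ball
and the simplex, see \cite{DX}, and Kro\'o and Lubinsky \cite{KL}
studied $K_N$ inside the support. Outside a general support, where
$K_N$ is used for detecting outliers in data \cite{LP,BPSS}, the
available result is that $K_N(z,z)^{1/(2N)}$ converges to Siciak's
extremal function, see \cite[Lemma 2.9]{BPSS}. This determines
$\lim\la_N^{1/N}$ but nothing finer. We know of no earlier formula
like \eqref{eq:ww} for $d\ge2$.

Our main result, Theorem~\ref{thm:main}, gives such a formula for
every $\la_{N,n}$. Assume $\Omega=-\Omega$ and let $[-1/R,1/R]^d$ be
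the largest cube of this form in $\Omega$. If $\partial\Omega$ is $C^2$ and
positively curved where the vertices of the cube touch it, then
\begin{equation}\label{eq:intro}
\la_{N,n}\sim A_nN^{1/2}\left(R+\sqrt{1+R^2}\right)^{-2N},\quad n=0,1,\ldots.
\end{equation}
The power of $N$ does not depend on $d$ or $n$. The constants $A_n$
are explicit. They involve $w$ only along the diagonals of the cube
which reach $\partial\Omega$, and their dependence on $n$ is governed
by a harmonic oscillator built from the curvature.

In Section 2 we estimate $K_N$ by means of inscribed ellipses.
Section 3 contains the heart of the matter, Theorem~\ref{thm:kernel}:
near a chord with parallel tangent planes at its ends, the rescaled
spaces $\Pi_N$ converge to a vector-valued Hardy space multiplied by a
singular inner function, whose masses are given by the curvature.

In Section 4 we deduce the exact asymptotics of $K_N(x,x)$ at every
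real point outside a positively curved body, symmetric or not.
Formula \eqref{eq:intro} is proved in Section 5, and Section 6 treats
the unit balls of $\ell^p$. The eigenvalue problem for non-symmetric
bodies is not settled here.

Three ideas are borrowed. Inscribed ellipses describe the extremal
function in the work of Lundin \cite{Lu}, Baran \cite{Ba} and Burns,
Levenberg and Ma'u \cite{BLM}. Chebyshev polynomials of supporting
strips solve the growth problem at real points for the supremum norm,
by results of Rivlin--Shapiro and Kro\'o--Schmidt, see \cite{Re}. The
use of Laplace's method on the circle is due to Szeg\H{o} \cite{Sz}.

From now on $d\ge2$, $k=d-1$ and
$\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The letters $c,C$
denote positive constants which may change from line to line. We
always assume that $w$ is continuous in the interior of $\Omega$ and that
\begin{equation}\label{eq:w}
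c\,\delta(x)^{\gamma}\le w(x)\le C\,\delta(x)^{-\gamma'}
\quad\text{for some }\gamma\ge0,\ 0\le\gamma'<1.
\end{equation}
Outside $\Omega$ we put $w=0$. The product $a\cdot b=\sum a_jb_j$ is
bilinear also for complex vectors.

\section{Inscribed ellipses}

Write $x=(t,y)\in\R\times\R^k$. We say that $\Omega$ is in {\it normal
position} if $|t|\le1$ on $\Omega$, the points $(\pm1,0)$ belong to
$\Omega$, and $\partial\Omega$ is $C^2$ with positive Gaussian
curvature near these two points. This is assumed in Sections 2 and 3.
Then $\Omega$ is described by $-1+g_-(y)\le t\le1-g_+(y)$ with convex
functions
\begin{equation}\label{eq:g}
g_\pm(y)=\tfrac12\kappa_\pm(y)+o(|y|^2),\qquad \kappa_\pm(y)=y\cdot M_\pm^{-1}y,
\end{equation}
where $M_\pm$ are positive definite. We put
$q_\pm(\omega)=\omega\cdot M_\pm\omega$. By convexity there is
$c_0>0$ with $g_\pm(y)\ge c_0|y|^2$, hence
\begin{equation}\label{eq:c0}
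c_0|y|^2\le1-t^2\quad\text{on }\Omega.
\end{equation}
Since $g_\pm$ are Lipschitz near 0, there is $y_0>0$ such that
\begin{equation}\label{eq:dist}
\delta(t,y)\ge c\min_\pm\left(1\mp t-g_\pm(y)\right),\quad (t,y)\in\Omega,\ |y|\le y_0.
\end{equation}

Throughout, $\zeta=e^{i\theta}$ where $\theta$ may be complex, so
$\cos\theta$ and $\sin\theta$ are rational functions of $\zeta$. Let
$E=\{|\zeta|>1\}\cup\{\infty\}$. Fix an integer $L\ge\gamma+d$ and put
$Q(\zeta)=(1-\zeta^{-2})^L$. If an ellipse $x(\theta)$ in $\Omega$,
possibly degenerate, satisfies
\begin{equation}\label{eq:good}
\delta(x(\theta))\ge c_1\sin^2\theta,\quad\theta\in\R,
\end{equation}
with $c_1>0$, then by \eqref{eq:w}
\begin{equation}\label{eq:Q}
|Q(e^{i\theta})|^2\le C\,w(x(\theta))|\sin\theta|^d,\quad \theta\in\R\setminus\pi\mathbb Z.
\end{equation}

\begin{lem}\label{lem:ell}
Let $\frac12\le r\le1$, $\eps>0$ and $a_0,b_0\in\R^k$. Assume that all
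the real ellipses
$$
x_{a,b}(\theta)=(r\cos\theta,\ a\cos\theta+b\sin\theta),\quad |a-a_0|,|b-b_0|\le\eps,
$$
lie in $\Omega$ and satisfy \eqref{eq:good}. If $\zeta$ belongs to a
compact subset of $1<|\zeta|<\infty$ and $z=x_{a_0,b_0}(\theta)$, then
$$
K_N(z,z)\le C\eps^{-k}|\zeta|^{2N},
$$
where $C$ depends only on $\mu$, $c_1$ and the compact set.
\end{lem}

\begin{proof} For $p\in\Pi_N$ the function
$Q(\zeta)\zeta^{-N}p(x_{a,b}(\theta))$ is a polynomial in $1/\zeta$.
Cauchy's formula and \eqref{eq:Q} give
$$
|\zeta|^{-2N}|p(x_{a,b}(\theta))|^2\le
C\int_{-\pi}^{\pi}(|p|^2w)(x_{a,b}(\vartheta))\,|\sin\vartheta|\,d\vartheta.
$$
We integrate this over $a$ and $b$. For real $\vartheta$ the image of
$da\,db$ under $(a,b)\mapsto a\cos\vartheta+b\sin\vartheta$ has
density at most $C\eps^k$. The right-hand side therefore gives at most
$C\eps^k\|p\|^2$.

For non-real $\theta$ the map $(a,b)\mapsto a\cos\theta+b\sin\theta$
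is a real-linear isomorphism of $\R^{2k}$ onto $\C^k$. Hence the
second coordinate of $x_{a,b}(\theta)$ covers a complex ball of radius
$c\eps$ around that of $z$, while the first coordinate is fixed. By
the mean value inequality the left-hand side gives at least
$c\eps^{2k}|\zeta|^{-2N}|p(z)|^2$. Finally,
$K_N(z,z)=\max|p(z)|^2/\|p\|^2$.
\end{proof}

For $p\in\Pi_N$ we define a holomorphic function on $E\times\C^k$ by
\begin{equation}\label{eq:U}
(U_Np)(\zeta,\eta)=N^{-k/4}\zeta^{-N}p\left(\cos\theta,\ N^{-1/2}\eta\sin\theta\right).
\end{equation}
With $W_N(\theta,\eta)=w(\cos\theta,N^{-1/2}\eta\sin\theta)|\sin\theta|^d$,
a change of variables gives
\begin{equation}\label{eq:norm}
\|p\|^2=\int_0^\pi\!\int_{\R^k}|U_Np|^2\,W_N\,d\eta\,d\theta
=\int_{-\pi}^0\int_{\R^k}|U_Np|^2\,W_N\,d\eta\,d\theta.
\end{equation}

\begin{lem}\label{lem:normal}
On each compact subset of $E\times\C^k$ we have $|U_Np|\le C\|p\|$
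with $C$ independent of $N$ and $p\in\Pi_N$.
\end{lem}

\begin{proof} By the maximum principle we may assume that $\zeta$ is
bounded, and we may take $N$ large. Put $r=1-\Lambda/N$ and choose
$\theta'=\theta+O(\Lambda/N)$ with $r\cos\theta'=\cos\theta$. Next
choose $a_0,b_0\in\R^k$ with
$a_0\cos\theta'+b_0\sin\theta'=N^{-1/2}\eta\sin\theta$. For large $N$
we have $|a_0|,|b_0|\le CN^{-1/2}$ with $C$ independent of $\Lambda$.

Let $\eps=N^{-1/2}$. By \eqref{eq:g} we can fix $\Lambda$ so that
$g_\pm(y)\le1-r$ on all the ellipses $x_{a,b}$. The minimum in
\eqref{eq:dist} is then at least
$r(1-|\cos\vartheta|)\ge\frac14\sin^2\vartheta$ at the point
$x_{a,b}(\vartheta)$. Now apply Lemma~\ref{lem:ell} at $\theta'$ and
use $|e^{iN\theta'}|\le C|\zeta|^N$.
\end{proof}

\section{The limit space}

Let $H^2$ be the Hardy space of $E$ with squared norm
$\int_{-\pi}^\pi|f(e^{i\theta})|^2d\theta$, and let
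$\mathbf H=L^2(\R^k;H^2)$. We use three classical facts, see
\cite{Du}: the canonical factorization in $H^2$ is unique; a function
in the Smirnov class with square integrable boundary values is in
$H^2$; and the products of an outer function in $H^2$ with the
polynomials in $1/\zeta$ are dense in $H^2$.

By \eqref{eq:w} the function $W(\theta)=w(\cos\theta,0)|\sin\theta|^d$
and its logarithm are integrable. Let $D\in H^2$ be an outer function
with $|D|^2=W$ on the circle. Then
\begin{equation}\label{eq:D}
|D(\zeta)|^2=\left|\frac{1-\zeta^{-2}}{2}\right|^d
\exp\left(\frac1{2\pi}\int_{-\pi}^\pi
\frac{|\zeta|^2-1}{|\zeta-e^{i\vartheta}|^2}\log w(\cos\vartheta,0)\,d\vartheta\right).
\end{equation}
The function $u=(\zeta+1)/(\zeta-1)$ has positive real part in $E$, and
\begin{equation}\label{eq:u}
\frac{1+\cos\theta}{\sin\theta}=iu,\qquad
\frac{1-\cos\theta}{\sin\theta}=-\frac iu,\qquad
\frac{-i}{\sin\theta}=\frac12\left(u-\frac1u\right).
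\end{equation}
For $\omega\in\R^k$ put
$$
S(\zeta,\omega)=\exp\left(-\frac u4\,q_+(\omega)-\frac1{4u}\,q_-(\omega)\right).
$$
This is the singular inner function with masses $q_\pm(\omega)/4$ at
$\zeta=\pm1$.

We let $\mathcal M$ denote the Hilbert space of holomorphic functions
\begin{equation}\label{eq:M}
G(\zeta,\eta)=\frac{(2\pi)^{-k/2}}{D(\zeta)}\int_{\R^k}
e^{-i\omega\cdot\eta}S(\zeta,\omega)f(\zeta,\omega)\,d\omega,\quad f\in\mathbf H,
\end{equation}
on $E\times\C^k$, with $\|G\|=\|f\|_{\mathbf H}$. By Plancherel's
theorem $\|G\|^2=\int_{-\pi}^\pi\int_{\R^k}|G|^2W\,d\eta\,d\theta$.
The reproducing kernel of $\mathcal M$ at $X=(\zeta,\eta)$,
$X'=(\zeta',\eta')$ is
\begin{equation}\label{eq:K}
\mathcal K(X,X')=
\frac{(2\pi)^{-k}\int_{\R^k}e^{-i\omega\cdot(\eta-\overline{\eta'})}
S(\zeta,\omega)\overline{S(\zeta',\omega)}\,d\omega}
{2\pi\left(1-1/(\zeta\overline{\zeta'})\right)D(\zeta)\overline{D(\zeta')}}.
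\end{equation}

\begin{prop}\label{prop:upper}
Let $p_N\in\Pi_N$ have bounded norms, and assume that $G_N=U_Np_N$
converges locally uniformly to $G$ along a subsequence. Then
$G\in\mathcal M$ and $\|G\|\le\liminf\|p_N\|$ along this subsequence.
\end{prop}

\begin{proof} {\it Step 1: The norm.} Let $\mathbb B\subset\R^k$ be a
ball centred at 0. For $\eta\in\mathbb B$ and $N$ large, the ellipses
in \eqref{eq:U} satisfy \eqref{eq:good} because of \eqref{eq:g} and
\eqref{eq:dist}. By \eqref{eq:Q} and \eqref{eq:norm} the functions
$QG_N$ are bounded in $L^2(\mathbb B;H^2)$, so they converge weakly
there to $QG$. In particular $G$ has boundary values.

Let $I\subset\,]0,\pi[$ be compact. On $I\times\mathbb B$ put
$$
F_N=e^{iN\theta}G_N(e^{i\theta},\eta)=e^{-iN\theta}G_N(e^{-i\theta},-\eta),
\qquad G^\sharp=G(e^{-i\theta},-\eta).
$$
Then $e^{-iN\theta}F_N\to G$ and $e^{iN\theta}F_N\to G^\sharp$ weakly
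in $L^2(I\times\mathbb B)$, and $W_N/W\to1$ uniformly. Expanding the
inequality
$$
\int_I\int_{\mathbb B}\left|F_N-e^{iN\theta}G-e^{-iN\theta}G^\sharp\right|^2W\,d\eta\,d\theta\ge0
$$
and using the Riemann--Lebesgue lemma, we obtain
\begin{equation}\label{eq:lsc}
\int_{I\cup(-I)}\int_{\mathbb B}|G|^2W\,d\eta\,d\theta\le
\liminf\int_I\int_{\mathbb B}|G_N|^2W_N\,d\eta\,d\theta.
\end{equation}
For almost every $\eta$ the function $DG=(D/Q)QG$ is in the Smirnov
class, since $Q$ is outer. Letting $I$ and $\mathbb B$ increase, we get
$DG\in\mathbf H$ and $\|DG\|_{\mathbf H}\le\liminf\|p_N\|$.

\medskip
{\it Step 2: Displaced ellipses.} Fix $v\in\R^k$ and numbers
$m_\pm>\frac12\kappa_\pm(v)$. Let $x_N(\theta,\eta)=(t,y)$ be given by
$$
t=\cos\theta-\frac{m_+(1+\cos\theta)-m_-(1-\cos\theta)}{2N},\qquad
y=\frac{v+\eta\sin\theta}{\sqrt N}.
$$
For real $\theta$, $\eta\in\mathbb B$ and large $N$ we have
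$$
1\mp t=(1\mp\cos\theta)\left(1-\frac{m_++m_-}{2N}\right)+\frac{m_\pm}N,
\qquad g_\pm(y)\le\frac{m_\pm+C'\sin^2\theta}{N},
$$
with $C'$ independent of $N$. So for large $N$ the minimum in
\eqref{eq:dist} is at least $\frac14\sin^2\theta$, and \eqref{eq:Q}
holds with a constant independent of $\mathbb B,v,m_\pm$.

The map $x_N$ is injective for $0<\theta<\pi$ and for $-\pi<\theta<0$,
with Jacobian at least $\frac12N^{-k/2}|\sin\theta|^d$ in modulus.
Hence $G_N^v=N^{-k/4}\zeta^{-N}p_N(x_N(\theta,\eta))$ satisfies
$$
\limsup\|QG_N^v\|_{L^2(\mathbb B;H^2)}\le C,
$$
with $C$ independent of $\mathbb B,v,m_\pm$.

For $1<|\zeta|<\infty$ write $t=\cos\theta_N$ with
$\theta_N\to\theta$. By \eqref{eq:u} we have
$iN(\theta_N-\theta)\to-\frac12(m_+u+m_-/u)$. Therefore $G_N^v$
converges to
$$
G^v(\zeta,\eta)=e^{-(m_+u+m_-/u)/2}\,G\left(\zeta,\eta+\frac v{\sin\theta}\right),
$$
and we conclude that $QG^v\in\mathbf H$ with norm at most $C$.

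\medskip
{\it Step 3: The inner factor.} Write
$\widehat G(\zeta,\omega)=(2\pi)^{-k/2}\int e^{i\omega\cdot\eta}G(\zeta,\eta)\,d\eta$
for the Fourier--Plancherel transform. For real $\zeta>1$ the vector
$v/\sin\theta$ runs through $i\R^k$. By Step 2 the $L^2$-norms of the
entire function $G(\zeta,\cdot)$ on the planes $\R^k+i\eta'$ are
bounded for bounded $\eta'$. By the Paley--Wiener theorem for tubes
\cite[Ch.~III, Theorem 2.3]{SW}, such a function is the
Fourier--Laplace integral of $\widehat G(\zeta,\cdot)$. With
\eqref{eq:u} this gives
\begin{equation}\label{eq:div}
\widehat{G^v}(\zeta,\omega)=
\exp\left(\frac u2(\omega\cdot v-m_+)+\frac1{2u}(-\omega\cdot v-m_-)\right)\widehat G(\zeta,\omega).
\end{equation}

Restrict $v,m_\pm$ to rational values. For $\omega$ outside a single
null set, $Q\widehat G(\cdot,\omega)$ and all
$Q\widehat{G^v}(\cdot,\omega)$ belong to $H^2$, and \eqref{eq:div}
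holds for all rational $\zeta>1$, hence throughout $E$. If
$\widehat G(\cdot,\omega)\not\equiv0$, we compare the canonical
factorizations. The singular measure of $Q\widehat G(\cdot,\omega)$
must have mass at least $\frac12(\pm\omega\cdot v-m_\pm)$ at $\pm1$.
The supremum of these numbers is
$$
\tfrac12\sup_v\left(\pm\omega\cdot v-\tfrac12\kappa_\pm(v)\right)=\tfrac14q_\pm(\omega).
$$
As $D$ and $Q$ are outer, $S(\cdot,\omega)$ divides
$D\widehat G(\cdot,\omega)$ in $H^2$. Thus $f=D\widehat G/S$ belongs
to $\mathbf H$, it has the same norm as $DG$, and \eqref{eq:M} holds.
\end{proof}

\begin{prop}\label{prop:lower}
For each $G\in\mathcal M$ there are $p_N\in\Pi_N$ such that
$U_Np_N\to G$ locally uniformly and $\limsup\|p_N\|\le\|G\|$.
\end{prop}

\begin{proof} By density and a diagonal argument we may assume that
$$
f(\zeta,\omega)=D(\zeta)\sum_{j=0}^J\zeta^{-j}\phi_j(\omega)
$$
in \eqref{eq:M}, where the $\phi_j$ are continuous with compact support.

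By \eqref{eq:g} and $g_\pm\ge c_0|y|^2$ we have for $\omega\to0$
$$
h_\pm(\omega):=\max_\Omega\,\pm(t+\omega\cdot y)=1+\tfrac12q_\pm(\omega)+o(|\omega|^2).
$$
The affine function
$\ell_\omega=(2(t+\omega\cdot y)-h_++h_-)/(h_++h_-)$ maps $\Omega$
onto $[-1,1]$. Fix $0<\tau<1$ and put
$$
\ell=\tau\ell_{\omega/\sqrt N}+(1-\tau)t,\qquad \eps=(1-\tau)c_0,\qquad
Z_\pm=\ell\pm i\sqrt{1-\eps\,y\cdot y-\ell^2}.
$$
Then $Z_+^n+Z_-^n\in\Pi_n$. By \eqref{eq:c0} we have
$\ell^2\le\tau+(1-\tau)t^2\le1-\eps|y|^2$ on $\Omega$, so
$|Z_\pm|^2=1-\eps|y|^2$ there. Hence the polynomials
$$
p_N=N^{k/4}(2\pi)^{-k/2}\sum_{j=0}^J\int_{\R^k}
\left(Z_+^{N-j}+Z_-^{N-j}\right)\phi_j(\omega)\,d\omega
$$
satisfy
\begin{equation}\label{eq:gauss}
|p_N(t,y)|^2\le CN^{k/2}e^{-\eps(N-J)|y|^2}\quad\text{on }\Omega.
\end{equation}

Now let $(t,y)=(\cos\theta,N^{-1/2}\eta\sin\theta)$. Uniformly for
bounded $\omega$ and for complex $\theta,\eta$ in compact sets where
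$\sin\theta\ne0$, we have
$$
\ell=\cos\theta+\frac\tau N\left(\omega\cdot\eta\sin\theta
-\frac{1+\cos\theta}4q_+(\omega)+\frac{1-\cos\theta}4q_-(\omega)\right)+o(1/N).
$$
Taking the square root close to $\sin\theta$ we get
$$
\frac{Z_+}\zeta=1-\frac{i(\ell-\cos\theta)}{\sin\theta}
-\frac{\eps}{4N}(1-\zeta^{-2})\,\eta\cdot\eta+o(1/N).
$$
The substitution $(\theta,\eta)\mapsto(-\theta,-\eta)$ interchanges
$Z_+$ and $Z_-$, so by \eqref{eq:u}
\begin{equation}\label{eq:two}
N^{-k/4}p_N=\zeta^N\bigl(G_\tau(\zeta,\eta)+o(1)\bigr)
+\zeta^{-N}\bigl(G_\tau(1/\zeta,-\eta)+o(1)\bigr),
\end{equation}
where for $\zeta\neq0,\pm1$
$$
G_\tau(\zeta,\eta)=(2\pi)^{-k/2}e^{-\eps(1-\zeta^{-2})\eta\cdot\eta/4}
\sum_{j=0}^J\zeta^{-j}\int_{\R^k}e^{-i\tau\omega\cdot\eta}
S(\zeta,\sqrt\tau\,\omega)\phi_j(\omega)\,d\omega.
$$
It follows that $U_Np_N\to G_\tau$ locally uniformly in $E\times\C^k$,
the point $\zeta=\infty$ being covered by the maximum principle.

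It remains to estimate $\|p_N\|^2$. By \eqref{eq:gauss} the
contribution from $|y|>y_0$ tends to 0. The functions $w(\cdot,y)$,
$|y|\le y_0$, are uniformly integrable by \eqref{eq:w} and
\eqref{eq:dist}. So the rest of the region where
$|y|>\Lambda N^{-1/2}$ or $|t|>1-1/\Lambda$ contributes arbitrarily
little when $\Lambda$ is large, uniformly for large $N$.

What is left corresponds to a fixed compact set of
$(\theta,\eta)\in\,]0,\pi[\,\times\R^k$. There we use \eqref{eq:two}
and the Riemann--Lebesgue lemma, and we find
$$
\limsup\|p_N\|^2\le\int_{-\pi}^\pi\int_{\R^k}|G_\tau|^2W\,d\eta\,d\theta
\le\tau^{-k}\|G\|^2.
$$
The last inequality is Plancherel's theorem, since $|S|=1$ and
$\Re(1-\zeta^{-2})\ge0$ on the circle. Finally $G_\tau\to G$ locally
uniformly as $\tau\to1$, and a diagonal argument finishes the proof.
\end{proof}

The space $U_N\Pi_N$ with the norm of $\Pi_N$ has the reproducing kernel
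$$
\mathcal K_N(X,X')=N^{-k/2}(\zeta\overline{\zeta'})^{-N}K_N(z,z'),
$$
where $z=(\cos\theta,N^{-1/2}\eta\sin\theta)$ and similarly for $z'$.

\begin{thm}\label{thm:kernel}
If $\Omega$ is in normal position, then $\mathcal K_N\to\mathcal K$
locally uniformly in $(E\times\C^k)^2$.
\end{thm}

\begin{proof} By Lemma~\ref{lem:normal} the kernels are locally
uniformly bounded, so pointwise convergence is enough. Fix $X$ and let
$G$ be the limit of a subsequence of $\mathcal K_N(\cdot,X)$. The
squared norm of $\mathcal K_N(\cdot,X)$ is $\mathcal K_N(X,X)$, so
Proposition~\ref{prop:upper} gives $G\in\mathcal M$ and
$\|G\|^2\le G(X)$.

Choose $p_N$ for the function $\mathcal K(\cdot,X)$ by
Proposition~\ref{prop:lower}. From
$|U_Np_N(X)|^2\le\mathcal K_N(X,X)\|p_N\|^2$ we get
$\mathcal K(X,X)\le G(X)$. Hence
$$
\|G-\mathcal K(\cdot,X)\|^2=\|G\|^2-2G(X)+\mathcal K(X,X)\le0,
$$
so $G=\mathcal K(\cdot,X)$.
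\end{proof}

\begin{lem}\label{lem:conc}
Let $X_N\to X$ in $E\times\C^k$, and define $p_N\in\Pi_N$ by
$U_Np_N=\mathcal K_N(\cdot,X_N)$. For each $\eps>0$ there is a compact
set $F\subset\{(t,0):0<|t|<1\}$ such that
$\limsup\int_{\Omega\setminus O}|p_N|^2\,d\mu\le\eps$ for every
neighbourhood $O$ of $F$.
\end{lem}

\begin{proof} By Theorem~\ref{thm:kernel} we have
$U_Np_N\to G=\mathcal K(\cdot,X)$ and $\|p_N\|\to\|G\|$. Choose
$\mathbb B$ and $I\not\ni\pi/2$ so that the left-hand side of
\eqref{eq:lsc} exceeds $\|G\|^2-\eps$, and let
$F=\{(\cos\theta,0):\theta\in I\}$. For large $N$ the integral on the
right-hand side of \eqref{eq:lsc} is at most $\int_O|p_N|^2\,d\mu$.
\end{proof}

\section{Real points outside the support}

\begin{thm}\label{thm:real}
Assume that $\partial\Omega$ is $C^2$ with positive Gaussian
curvature, and let $x\in\R^d\setminus\Omega$. Then $x=m+te$, where
$t>1$ and $m\pm e$ are boundary points with parallel tangent planes.

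Let $2h$ be the distance between these planes, let $\mathcal R_\pm$ be
the inverse Weingarten maps at $m\pm e$, whose eigenvalues are the
principal radii of curvature, and put
$$
\mathcal G(x)=\exp\left(\frac1\pi\int_{-1}^1\frac{\sqrt{t^2-1}}{t-r}\,
\frac{\log w(m+re)}{\sqrt{1-r^2}}\,dr\right).
$$
Then
$$
K_N(x,x)\sim\frac{N^{(d-1)/2}\left(t+\sqrt{t^2-1}\right)^{2N+d+1}}
{2(2\pi h)^{\frac{d+1}2}(t^2-1)^{\frac{d+3}4}\,\mathcal G(x)
\sqrt{\det\bigl((t+1)\mathcal R_++(t-1)\mathcal R_-\bigr)}}.
$$
\end{thm}

\begin{proof} The first assertion is well known, cf.\ \cite{Re}. To
see it, let $H$ be the support function of $\Omega$ and let $t>1$ be
the maximum of
$$
\frac{2\xi\cdot x-H(\xi)+H(-\xi)}{H(\xi)+H(-\xi)},\quad\xi\ne0.
$$
At a maximizing $\xi$ define $m\pm e=(\nabla H)(\pm\xi)$. The
vanishing of the gradient of the quotient reads $x=m+te$.

The coordinates $(r,y)\mapsto m+re+h^{-1/k}y$, $y\in\xi^\perp$,
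preserve volume and put $\Omega$ in normal position with
$M_\pm=h^{1+2/k}\mathcal R_\pm$. Let $\zeta=t+\sqrt{t^2-1}$. By
Theorem~\ref{thm:kernel} and \eqref{eq:K} with $\eta=\eta'=0$,
$$
K_N(x,x)\sim\frac{N^{k/2}\zeta^{2N}}
{(2\pi)^{1+k/2}(1-\zeta^{-2})|D(\zeta)|^2\sqrt{\det(uM_++M_-/u)}}.
$$
Now insert \eqref{eq:D}, $1-\zeta^{-2}=2\sqrt{t^2-1}/\zeta$ and
$u^{\pm1}=(t\pm1)/\sqrt{t^2-1}$.
\end{proof}

\begin{rem} {\rm For the unit disc and $w=(1-|x|^2)^{-1/2}$, the
addition theorem for the Legendre polynomials $L_n$ gives
$$
K_N(x,x)=\sum_{n=0}^N\frac{2n+1}{4\pi}\left(1+L_n(2|x|^2-1)\right).
$$
In this case Theorem~\ref{thm:real} can be confirmed by the
Laplace--Heine formula.}
\end{rem}

\section{The small eigenvalues}

In this section $\Omega=-\Omega$, but $w$ need not be even. Let
$|\cdot|_\Omega$ be the norm with unit ball $\Omega$ and put
$$
R=\max_{\sigma\in\{\pm1\}^d}|\sigma|_\Omega,\qquad R_1=\sqrt{1+R^2},\qquad\rho=R+R_1.
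$$
The cube $[-1/R,1/R]^d$ is contained in $\Omega$. We call $\sigma$
{\it extremal} if $|\sigma|_\Omega=R$, and we make the following
assumption.

\medskip
\noindent(C)\quad For each extremal $\sigma$, the boundary of $\Omega$
is $C^2$ with positive Gaussian curvature near $e=\sigma/R$.

\medskip
For such a $\sigma$ let $\xi$ be the gradient of $|\cdot|_\Omega$ at
$e$, and let $\kappa$ be its Hessian form at $e$, restricted to
$\xi^\perp$. By (C), $e$ is the only point of $\Omega$ where
$\xi\cdot x$ takes its maximum 1. Comparison with the other vertices
of the cube gives $\sigma_j\xi_j>0$ for all $j$ and $\sum|\xi_j|=R$.

Let $r_1,\ldots,r_{d-1}>0$ be the eigenvalues of the form
$$
b(y)=R\sum_{j=1}^d|\xi_j|\,y_j^2,\quad y\in\xi^\perp\subset\R^d,
$$
with respect to $\kappa$. We define
$\beta_l(\sigma)=\sqrt{r_l}+\sqrt{1+r_l}$ and
$$
\mathcal G_\sigma=\exp\left(\frac1\pi\int_{-1}^1\frac{RR_1}{R^2+r^2}\,
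\frac{\log w(re)}{\sqrt{1-r^2}}\,dr\right).
$$

\begin{thm}\label{thm:main}
Assume $\Omega=-\Omega$, {\rm(C)} and \eqref{eq:w}. Let
$A_0\le A_1\le\ldots$ be the numbers
\begin{equation}\label{eq:A}
4(2\pi)^d\sqrt{\pi RR_1}\;\rho^{2j-d-2}\,\mathcal G_\sigma
\prod_{l=1}^{d-1}\beta_l(\sigma)^{2n_l+1},
\end{equation}
listed with multiplicity, where $j\in\{0,1\}$, $n_l\in\mathbb N_0$,
and one $\sigma$ is taken from each extremal pair $\pm\sigma$. Then
for every $n\ge0$
$$
\la_{N,n}\sim A_nN^{1/2}\rho^{-2N},\quad N\to\infty.
$$
\end{thm}

Two lemmas prepare the proof. For extremal $\sigma$ we write
$x=te+y$ with $t=\xi\cdot x$, and we identify $\xi^\perp$ linearly
with $\R^k$ so that $dx=dt\,dy$. Then $\Omega$ is in normal position
with $\kappa_\pm=\kappa$, and we write $q=q_\pm$. At $\zeta=i\rho$ we
have $\cos\theta=iR$ and $\sin\theta=R_1$, so this value corresponds
to the point $i\sigma\in\T^d$.

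For $\varphi\in\R^d$ define $z_N(\varphi)\in\T^d$, $\psi\in\R$ and
$\eta\in\xi^\perp$ by
$$
z_N(\varphi)=\left(i\sigma_je^{i\varphi_j/\sqrt N}\right)_{j=1}^d,\qquad
(\sigma_j\varphi_j)_{j=1}^d=\psi\sigma-R_1\eta.
$$
Note that $d\varphi=RR_1^k\,d\psi\,d\eta$.

\begin{lem}\label{lem:local}
Under the substitution in \eqref{eq:U}, the points $\pm z_N(\varphi)$
correspond to $(\pm\zeta_N,\eta_N)$, where locally uniformly in
$\varphi$ we have $\zeta_N\to i\rho$, $\eta_N\to\eta$ and
$$
|\zeta_N/\rho|^{2N}\to\Gamma(\varphi):=
\exp\left(-\frac{R}{R_1^3}\,\psi^2-\frac{R_1}R\,b(\eta)\right).
$$
\end{lem}

\begin{proof} The numbers $\nu_j=|\xi_j|/R$ have sum 1, and
$$
\sum\nu_j\varphi_j=\psi,\qquad\sum\nu_j\varphi_j^2=\psi^2+(R_1/R)^2b(\eta).
$$
The coordinates of $z_N(\varphi)$ are
$$
t=iR-\frac{R\psi}{\sqrt N}-\frac{iR}{2N}\sum\nu_j\varphi_j^2+O(N^{-3/2}),\qquad
y=\frac{R_1\eta}{\sqrt N}+O(1/N),
$$
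which gives the first two limits. The first and second derivatives of
$\log\zeta$ with respect to $t$ at $t=iR$ are $-i/R_1$ and $R/R_1^3$.
Hence
$$
2N\log|\zeta_N/\rho|\to-\frac R{R_1}\sum\nu_j\varphi_j^2+\frac{R^3}{R_1^3}\psi^2
=\log\Gamma(\varphi).
$$
Replacing $\zeta$ by $-\zeta$ changes the sign of both $\cos\theta$
and $\sin\theta$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $\Delta$ be the distance from $z\in\T^d$ to the set of points
$i\sigma$ with $\sigma$ extremal. Then
$$
K_N(z,z)\le CN^{k/2}\rho^{2N}e^{-cN\Delta^2}.
$$
\end{lem}

\begin{proof} If a point of the cube $[-1/R,1/R]^d$ lies on
$\partial\Omega$, then so does the smallest face containing it. By (C)
this face is a vertex. Near such a vertex $e$ we have
$1-|x|_\Omega=\xi\cdot(e-x)+O(|x-e|^2)$, and all $\sigma_j\xi_j$ are
positive. By compactness, $1-|x|_\Omega$ is therefore bounded below on
the cube by $c$ times the distance from $x$ to the set of vertices.

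For $\varrho>1$ the ellipse
$$
x^\varrho(\theta)=\frac{2\Im z}{\varrho-1/\varrho}\cos\theta
+\frac{2\Re z}{\varrho+1/\varrho}\sin\theta
$$
passes through $z$ at $\zeta=i\varrho$. For $\varrho=\rho$ and real
$\theta$, the square of its $j$'th coordinate is at most
$$
\frac{(\Im z_j)^2}{R^2}+\frac{(\Re z_j)^2}{R_1^2}
=\frac1{R^2}\left(1-\frac{(\Re z_j)^2}{R_1^2}\right).
$$
Consequently
\begin{equation}\label{eq:margin}
|x^\rho(\theta)|_\Omega\le1-c|\Re z|^2,\quad\theta\in\R.
\end{equation}
Fix a small $\Delta_0>0$. It is enough to consider large $N$, and
there are three cases.

\medskip
(i) $\Delta\le N^{-1/2}$. The estimate follows from
Lemmas~\ref{lem:normal} and \ref{lem:local}.

\medskip
(ii) $N^{-1/2}\le\Delta\le\Delta_0$. Here $|\Re z|\ge c\Delta$. By
\eqref{eq:margin} we have $|x^\varrho(\theta)|_\Omega^2\le1-c\Delta^2$
for $\varrho=\rho-c_2\Delta^2$, if $c_2>0$ is small. Use the
coordinates of the nearest extremal $\sigma$. After a real translation
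of $\theta$, the ellipse $x^\varrho$ takes the form $x_{a_0,b_0}$ of
Lemma~\ref{lem:ell} with $|a_0|,|b_0|\le C\Delta$.

By \eqref{eq:g}, $\Omega$ contains an ellipsoid $t^2+C|y|^2\le1$, that
is, $|(t,y)|_\Omega^2\le t^2+C|y|^2$. So
$|x_{a,b}(\theta)|_\Omega^2\le\cos^2\theta+C\Delta^2$ for
$|a-a_0|,|b-b_0|\le\Delta$. The left-hand side is convex in $(a,b)$.
For $|a-a_0|,|b-b_0|\le c_3\Delta$ with $c_3>0$ small we therefore get
$$
|x_{a,b}(\theta)|_\Omega^2\le(1-c_3)(1-c\Delta^2)+c_3(\cos^2\theta+C\Delta^2)
\le1-c_3\sin^2\theta.
$$
Thus \eqref{eq:good} holds, and Lemma~\ref{lem:ell} gives
$K_N(z,z)\le C\Delta^{-k}\varrho^{2N}$, which suffices.

\medskip
(iii) $\Delta\ge\Delta_0$. The real ellipse $x^\rho$ lies in the
interior of $\Omega$. This follows from \eqref{eq:margin} if
$\Re z\ne0$, and otherwise $z=i\sigma$ with $|\sigma|_\Omega<R$. By
compactness there is $\varrho<\rho$ such that all the ellipses
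$x^\varrho$ stay in a compact subset of the interior, even when their
two coefficient vectors vary in small balls of fixed radius in $\R^d$.
On this set $w\ge c$. The proof of Lemma~\ref{lem:ell}, with $Q=1$ and
integration over these two balls, gives $K_N(z,z)\le C\varrho^{2N}$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}}. Let
$\tilde J_N=N^{1/4}\rho^{-N}J_N$. Its squared singular values are the
numbers $N^{1/2}\rho^{-2N}/\la_{N,n}$. Let $\chi$ be the indicator
function of the union of the sets
$\{\pm z_N(\varphi):|\varphi|\le\Lambda\}$ over the extremal pairs. By
Lemma~\ref{lem:tail}, the Hilbert--Schmidt norm of
$(1-\chi)\tilde J_N$ tends to 0 as $\Lambda\to\infty$, uniformly in
$N$.

We next find the limit of $\chi\tilde J_N\tilde J_N^*\chi$ in the
variables $\varphi$, in which Haar measure is
$(2\pi)^{-d}N^{-d/2}d\varphi$. We conjugate by the unimodular function
$(\zeta/|\zeta|)^N$. By Theorem~\ref{thm:kernel} and
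Lemma~\ref{lem:local}, the block belonging to one pair $\pm\sigma$
then has a kernel with respect to $d\varphi$ which converges uniformly to
\begin{equation}\label{eq:T}
(2\pi)^{-d}\sqrt{\Gamma(\varphi)\Gamma(\varphi')}\;
\mathcal K\bigl((\zeta,\eta),(\zeta',\eta')\bigr),\quad\zeta,\zeta'\in\{\pm i\rho\}.
\end{equation}

The kernel between two different pairs is a bounded factor times an
inner product $\langle p_N',p_N\rangle$ of polynomials of bounded norm,
as in Lemma~\ref{lem:conc}. They belong to two chords which meet only
at the origin, so the two sets $F$ are disjoint. Hence this kernel
tends to 0 pointwise and boundedly.

Let $T_\sigma$ be the operator with kernel \eqref{eq:T} on
$\C^2\otimes L^2(\R^d,d\varphi)$. It is positive and of trace class.
Letting first $N\to\infty$ and then $\Lambda\to\infty$, we see that
$N^{1/2}\rho^{-2N}/\la_{N,n}$ converges to the eigenvalue of
$\bigoplus T_\sigma$ with index $n$, counted in decreasing order from
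$n=0$.

It remains to diagonalize $T_\sigma$. We have
$S(\pm i\rho,\omega)=\exp(-Rq(\omega)/(2R_1))$. By \eqref{eq:K},
$T_\sigma$ is therefore $(2\pi)^{-d}RR_1^k$ times the tensor product of
three operators.

The first acts on $L^2(d\psi)$. It has rank one, with eigenvalue
$$
\int_\R e^{-R\psi^2/R_1^3}\,d\psi=\sqrt{\pi R_1^3/R}.
$$

The second is the $2\times2$ matrix whose entries are the reciprocals
of the denominator in \eqref{eq:K}. Here $1-\rho^{-2}=2R/\rho$ and
$1+\rho^{-2}=2R_1/\rho$, and \eqref{eq:D} gives
$|D(\pm i\rho)|^2=(R_1/\rho)^d\mathcal G_\sigma$. The eigenvalues are
$$
\frac{\rho}{4\pi|D(i\rho)|^2}\left(\frac1R+\frac{(-1)^j}{R_1}\right)
=\frac{\rho^{d+2-2j}}{4\pi RR_1^{d+1}\mathcal G_\sigma},\quad j=0,1.
$$

The third acts on $L^2(d\eta)$. It is the Fourier multiplier
$\exp(-Rq(\omega)/R_1)$, multiplied on both sides by
$\exp(-R_1b(\eta)/(2R))$. Choose linear coordinates in which
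$(R_1/R)\kappa=\sum\eta_l^2$ and $(R_1/R)b=\sum r_l\eta_l^2$. The
operator becomes the tensor product of the operators on $L^2(\R)$ with
kernels
$$
\frac1{\sqrt{4\pi}}\exp\left(-\frac{(1+2r_l)(\eta_l^2+\eta_l'^2)-2\eta_l\eta_l'}4\right),
\quad l=1,\ldots,k.
$$
Mehler's formula for the orthonormal Hermite functions $h_n$ reads
$$
\sum_{n=0}^\infty e^{-(n+1/2)a}h_n(x)h_n(x')=\frac1{\sqrt{2\pi\sinh a}}
\exp\left(-\frac{(x^2+x'^2)\cosh a-2xx'}{2\sinh a}\right).
$$
Take $e^a=\beta_l^2$, so that $\cosh a=1+2r_l$, and substitute
$x=\eta_l\sqrt{(\sinh a)/2}$. This shows that the $l$'th operator has
the simple eigenvalues $\beta_l^{-2n-1}$, $n\ge0$.

Multiplying the factors, we find that the non-zero eigenvalues of
$T_\sigma$ are the reciprocals of the numbers \eqref{eq:A}.
\hfill$\square$

\section{The unit balls of $\ell^p$}

Let $\Omega_p=\{x:\sum|x_j|^p\le1\}$, $1<p<\infty$, with Lebesgue
measure. All sign vectors are extremal, $R=d^{1/p}$, and (C) holds
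because no coordinate of $e$ vanishes. We find $|\xi_j|=R^{1-p}$ and
$$
\kappa(y)=(p-1)R^{2-p}\sum_{j=1}^dy_j^2,\qquad b(y)=R^{2-p}\sum_{j=1}^dy_j^2,
\qquad y\in\xi^\perp.
$$
Thus $r_l=1/(p-1)$ and $\beta_l^2=(\sqrt p+1)/(\sqrt p-1)$, and
Theorem~\ref{thm:main} takes the following form.

\begin{thm}\label{thm:lp}
Let $R=d^{1/p}$ and $R_1=\sqrt{1+R^2}$. For Lebesgue measure on
$\Omega_p$, each of the $2^{d-1}$ smallest eigenvalues of
$\mathcal H_N$ is asymptotic to
$$
4(2\pi)^d\sqrt{\pi RR_1}\left(\frac{\sqrt p+1}{\sqrt p-1}\right)^{(d-1)/2}
N^{1/2}(R+R_1)^{-2N-d-2}.
$$
\end{thm}

For the unit disc this is $\la_N\sim A\,N^{1/2}(5+2\sqrt6)^{-N}$ with
$A=10.79\ldots$.

\begin{rem} {\rm Condition (C) cannot be omitted. The cross-polytope
$\Omega_1$ has $R=d$. It contains the bodies $d^{1/p-1}\Omega_p$, which
also have $R=d$, and still $r_l=1/(p-1)$. Their constants $A_0$ tend
to infinity as $p\to1$. Since $\la_N$ increases with the measure,
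Lebesgue measure on $\Omega_1$ satisfies
$N^{-1/2}\rho^{2N}\la_N\to\infty$.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} M. Baran, Siciak's extremal function of convex sets in
$\C^N$, Ann. Polon. Math. {\bf 48} (1988), 275--280.

\bibitem{BPSS} B. Beckermann, M. Putinar, E. B. Saff and
N. Stylianopoulos, Perturbations of Christoffel--Darboux kernels. I:
detection of outliers, arXiv:1812.06560.

\bibitem{BCI} C. Berg, Y. Chen and M. E. H. Ismail, Small eigenvalues
of large Hankel matrices: the indeterminate case, Math. Scand.
{\bf 91} (2002), 67--81.

\bibitem{BS} C. Berg and R. Szwarc, The smallest eigenvalue of Hankel
matrices, Constr. Approx. {\bf 34} (2011), 107--133.

\bibitem{BLM} D. Burns, N. Levenberg and S. Ma'u, Exterior
Monge--Amp\`ere solutions, arXiv:math/0607643.

\bibitem{ChLa} Y. Chen and N. Lawrence, Small eigenvalues of large
Hankel matrices, J. Phys. A {\bf 32} (1999), 7305--7315.

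\bibitem{ChLu} Y. Chen and D. S. Lubinsky, Smallest eigenvalues of
Hankel matrices for exponential weights, J. Math. Anal. Appl.
{\bf 293} (2004), 476--495.

\bibitem{DX} C. F. Dunkl and Y. Xu, {\it Orthogonal Polynomials of
Several Variables}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Du} P. L. Duren, {\it Theory of $H^p$ Spaces}, Academic
Press, 1970.

\bibitem{KL} A. Kro\'o and D. S. Lubinsky, Christoffel functions and
universality in the bulk for multivariate orthogonal polynomials,
Canad. J. Math. {\bf 65} (2013), 600--620.

\bibitem{LP} J. B. Lasserre and E. Pauwels, The empirical Christoffel
function with applications in data analysis, Adv. Comput. Math.
{\bf 45} (2019), 1439--1468.

\bibitem{Lu} M. Lundin, The extremal PSH for the complement of convex,
symmetric subsets of $\R^N$, Michigan Math. J. {\bf 32} (1985),
197--201.

\bibitem{Re} Sz. Gy. R\'ev\'esz, The generalized Minkowski functional
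with applications in approximation theory, arXiv:math/0703388.

\bibitem{SW} E. M. Stein and G. Weiss, {\it Introduction to Fourier
Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Sz} G. Szeg\H{o}, On some Hermitian forms associated with two
given curves of the complex plane, Trans. Amer. Math. Soc. {\bf 40}
(1936), 450--461.

\bibitem{WW} H. Widom and H. S. Wilf, Small eigenvalues of large
Hankel matrices, Proc. Amer. Math. Soc. {\bf 17} (1966), 338--344.

\end{thebibliography}

\end{document}
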